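\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{{\restriction}}
\newcommand{\U}{\bar{U}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\val}{val}

\title{Weak Compactness and Diamond on Every Stationary Set in Radin Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

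\begin{document}
\maketitle

\begin{abstract}
Ben-Neria and Zhang proved that if $\kappa$ is weakly compact after Radin forcing at $\kappa$, then $\diamondsuit(\kappa)$ holds. We show that the same hypothesis gives $\diamondsuit(S)$ for every stationary $S\subset\kappa$. It also gives a simultaneous form of diamond, which implies the weakly compact Laver diamond. For $\diamondsuit(\kappa)$ to hold in the Radin extension, it is enough that $\kappa$ have the tree property in some outer model. Finally, when the constructing embedding computes $2^\kappa$ correctly, we characterize the sets on which diamond fails.
\end{abstract}

\section{Introduction}

This paper determines how much guessing follows from weak compactness in a Radin extension \cite{Radin}. For a subset $S$ of a regular uncountable cardinal $\kappa$, a \emph{$\diamondsuit(S)$-sequence} is a sequence $\la A_\alpha\subset\alpha:\alpha\in S\ra$ such that $\{\alpha\in S: A_\alpha=X\cap\alpha\}$ is stationary for all $X\subset\kappa$. By the main theorem of Ben-Neria and Zhang \cite{BZ21}, if $\kappa$ is weakly compact after Radin forcing at $\kappa$, then there is such a sequence for $S=\kappa$. We obtain one for every stationary $S$, and we can serve many stationary sets with the same sequence.

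Given $\vec P=\la P_\alpha\subset\mathcal P(\alpha):\alpha<\kappa\ra$ and $R\subset\kappa$, let
\[S(\vec P,R)=\{\alpha<\kappa: R\cap\alpha\in P_\alpha\}.\]

\begin{theorem}\label{main}
Let $\U$ be a measure sequence on $\kappa$ and let $G\subset R_{\U}$ be generic over $V$. If $\kappa$ is weakly compact in $V[G]$, then the following hold in $V[G]$.
\begin{enumerate}
\item $\diamondsuit(S)$ holds for every stationary $S\subset\kappa$.
\item For every $\vec P$ there is a single sequence $\la A_\alpha:\alpha<\kappa\ra$ whose restriction to $S(\vec P,R)$ is a $\diamondsuit(S(\vec P,R))$-sequence for every $R\subset\kappa$ such that $S(\vec P,R)$ is stationary.
\end{enumerate}
\end{theorem}

Clause (2) yields sequences that guess on $\Pi^m_n$-indescribable sets whenever $\kappa$ is $\Pi^m_n$-indescribable. It also yields the weakly compact Laver diamond of Hamkins \cite{Hamkins} (Corollary \ref{laver}).

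Neither clause follows from weak compactness in ZFC. Jensen and Kunen \cite{JK} showed that diamond holds on the regular cardinals below a subtle cardinal. But Woodin showed that it can fail on the regulars below a weakly compact cardinal, and this was extended to indescribable cardinals by Hauser \cite{Hauser} and to strongly unfoldable cardinals by D\v zamonja and Hamkins \cite{DH}. Woodin also used Radin forcing to make $\diamondsuit(\kappa)$ itself fail at a greatly Mahlo cardinal. In his models, $\kappa$ can moreover satisfy diagonal stationary reflection \cite{BN} and can carry no amenable C-sequence \cite{BZ21}. The theorem of \cite{BZ21} says that Radin forcing cannot give the full failure of diamond at a weakly compact cardinal. Theorem \ref{main} says that it cannot give a partial failure either.

Two earlier results are closest to ours. First, \cite[Proposition 4.8]{BZ21} gives $\diamondsuit(S)$ for all stationary $S$ when $\U$ is constructed by $j:V\to M$ and $M\models\cf(\lh(\U))\geq 2^\kappa$. This condition does not follow from weak compactness (Example \ref{singular}). Second, in \cite{BZ22} Ben-Neria and Zhang reproved their theorem by well-ordering the ground model subsets of $\kappa$ by eventual comparison along the Radin club, and then taking a least counterexample in the manner of Jensen. We borrow both ideas. Their argument finds a correct guess at a point where a $\Pi^1_1$ statement reflects, and an arbitrary stationary set need not contain such a point. We replace reflection by Fodor's lemma and the tree property, applied to a well-order that also ranks the clubs. This allows a weaker hypothesis as well.

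\begin{theorem}\label{outer}
Let $G\subset R_{\U}$ be generic over $V$, and let $W\supset V[G]$ be an outer model of ZFC in which $\kappa$ is regular and has the tree property.
\begin{enumerate}
\item In $V[G]$, $\diamondsuit(S)$ holds for every $S\subset\kappa$ that remains stationary in $W$. In particular, $\diamondsuit(\kappa)$ holds in $V[G]$.
\item If $W$ is an extension of $V[G]$ by a $\kappa$-c.c.\ poset of size at most $\kappa$, then in $W$, $\diamondsuit(S)$ holds for every stationary $S\subset\kappa$.
\end{enumerate}
\end{theorem}

Our results concern Radin extensions and their outer models. We do not address whether weak compactness implies $\diamondsuit(\kappa)$ in ZFC. The paper is organized as follows.
\begin{enumerate}
\item Section \ref{prelim} recalls the facts about Radin forcing that we use, and codes subsets and clubs of $\kappa$ by ground model sets.
\item Section \ref{tree} proves Theorem \ref{outer}, and with it Theorem \ref{main}(1).
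\item Section \ref{antichains} characterizes the failure of $\diamondsuit(S)$ and proves Theorem \ref{main}(2).
\item Section \ref{examples} gives two examples and some questions.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Measure sequences}

We follow the conventions of \cite{BZ21}. A measure sequence $w=\la\kappa(w)\ra\fr\la w(i):i<\lh(w)\ra$ is \emph{constructed} by an embedding $e:V\to N$ with critical point $\kappa(w)$. This means that for $i<\lh(w)$ and $A\subset V_{\kappa(w)}$ we have $w\uhr i\in N$, and $A\in w(i)$ iff $w\uhr i\in e(A)$. As usual, all our sequences concentrate hereditarily on measure sequences, and the letters $v,w$ range over such sequences.

Unless stated otherwise, $V_\alpha$ is computed in the ground model. We write $x|\alpha$ for $x\cap V_\alpha$, and $x|v$ for $x\cap V_{\kappa(v)}$. For $B\subset V_{\kappa(w)}$, let $o_w(B)$ be the least $i$ with $B\in w(i)$, or $\infty$ if there is none. We call $B$ \emph{$w$-non-null} if $o_w(B)<\infty$.

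Fix a measure sequence $\U$ on $\kappa$, constructed by $j:V\to M$. An ordinal $\rho<\lh(\U)$ is a \emph{repeat point} if $\bigcap\U\uhr\rho=\bigcap\U$. Cutting $\U$ at its first repeat point does not change the forcing, so we may assume that $\U$ has none.

In $V$, choose for each $\alpha<\kappa$ a well-order $<_\alpha$ of $V_{\alpha+1}$ of order type $|V_{\alpha+1}|$. Let ${<_\kappa}=j(\la {<_\alpha}:\alpha<\kappa\ra)(\kappa)$. This is a well-order of $V_{\kappa+1}$ of type $(2^\kappa)^M$. Call $w$ \emph{coherent} if $\lh(w)>0$ and
\[x<_{\kappa(w)}y\ \Longrightarrow\ \{v: x|v<_{\kappa(v)}y|v\}\in\textstyle\bigcap w .\]
Since $j(x)\cap V_\kappa=x$ for $x\subset V_\kappa$, the sequence $\U$ is coherent. For the same reason, $\U\uhr i$ is coherent in $M$ for $0<i<\lh(\U)$. Hence $\{w:\lh(w)=0\text{ or $w$ is coherent}\}\in\bigcap\U$.

\subsection{Radin forcing}

See \cite{Gitik} for the definition of $R_w$. We write conditions as $q=q_0\fr(w,A^q)$, and $q\leq p$ means that $q$ is stronger. The one-step extension of $q$ by $v$ is $q\fr v$. Measure one sets are tacitly trimmed so that they lie above the preceding part of the condition. Conditions that mention the same measure sequences are compatible. Below $q\fr v$, the forcing is the product of a cone of $R_v$ and a cone of $R_w$.

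Fix a generic $G\subset R_{\U}$ and \emph{assume throughout that $\kappa$ is regular in $V[G]$}. Let $C$ be the Radin club and $\acc(C)$ its set of limit points below $\kappa$. For $\alpha\in C$, let $w_\alpha$ be the generic measure sequence on $\alpha$. Put $w_\kappa=\U$ and $G\uhr\kappa=G$. We use the following known facts.

\begin{fact}[see \cite{Gitik}]\label{basic}
A point $\alpha\in C$ is in $\acc(C)$ iff $\lh(w_\alpha)>0$. Let $\alpha\in\acc(C)\cup\{\kappa\}$.
\begin{enumerate}
\item $G$ induces an $R_{w_\alpha}$-generic filter $G\uhr\alpha$, and every subset of $\alpha$ in $V[G]$ belongs to $V[G\uhr\alpha]$.
\item If $A\in\bigcap w_\alpha$, then $w_\beta\in A$ for all sufficiently large $\beta\in C\cap\alpha$. A set $B\in V_{\alpha+1}$ is $w_\alpha$-non-null iff $w_\beta\in B$ for unboundedly many $\beta\in C\cap\alpha$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 2.13]{BZ21}}]\label{reading}
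Let $p\in R_w$, and let $\dot Y_\beta$ be an $R_w$-name for a subset of $\beta$, for each $\beta<\kappa(w)$. There are $q\leq p$ and $f\in V$ such that for all $v\in A^q$, $f(v)$ is an $R_v$-name and $q\fr v\Vdash\dot Y_{\kappa(v)}=f(v)$.
\end{fact}

\begin{fact}[\cite{BN}; see {\cite[Remark 2.7, Theorem 2.10]{BZ21}}]\label{tail}
Since $\U$ has no repeat point and $\kappa$ remains regular, $\cf(\lh(\U))>\kappa$. For each club $D\subset\kappa$ in $V[G]$ there are $0<\gamma<\lh(\U)$ and $\Gamma\in\bigcap_{\gamma\leq i<\lh(\U)}U(i)$ such that $D$ contains all sufficiently large $\alpha\in C$ with $w_\alpha\in\Gamma$.
\end{fact}

By Fact \ref{basic}(2) and the regularity of $\kappa$, we may fix a club $K\subset\acc(C)$ such that, for every $\alpha\in K$,
\[w_\alpha\text{ is coherent, and } w_\beta\in V_\alpha\text{ for all }\beta\in C\cap\alpha.\]
For a $\U$-non-null set $B\in V$, let
\[E_B=\{\alpha\in K: B|\alpha\text{ is $w_\alpha$-non-null}\}.\]
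By Fact \ref{basic}(2), $E_B$ consists of the points of $K$ that are limits of the unbounded set $\{\beta\in C:w_\beta\in B\}$. So $E_B$ is a club.

\begin{lemma}\label{clubs}
For each club $D\subset\kappa$ in $V[G]$, there is a $\U$-non-null $B\in V$ such that $E_B\setminus D$ is bounded in $\kappa$.
\end{lemma}

\begin{proof}
Take $\gamma$ and $\Gamma$ as in Fact \ref{tail}. As $\gamma$ is not a repeat point, some $B$ satisfies $\gamma\leq o_{\U}(B)<\infty$. The set $\{w: w\in\Gamma\text{ or }o_w(B|w)=\infty\}$ belongs to $U(i)$ for every $i$: the first alternative applies when $i\geq\gamma$, and the second when $i<\gamma$. Now use Fact \ref{basic}(2).
\end{proof}

The next lemma reduces guessing to the guessing of ground model sets. A reduction of this kind is due to Cummings and Magidor (see \cite[Theorem 4.2]{BZ21}). For $\alpha\in K$ and $x\in V_{\alpha+1}$, let
\[\val_\alpha(x)=\{\xi<\alpha:\exists\beta\in\acc(C)\cap\alpha\ \ \exists r\in G\uhr\beta\ \ (r,\xi)\in x\}.\]

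\begin{lemma}\label{codes}
Every $Y\subset\kappa$ in $V[G]$ has a \emph{code}, that is, a set $y\in V_{\kappa+1}$ such that $\val_\alpha(y|\alpha)$ is an initial segment of $Y\cap\alpha$ for all $\alpha\in K$, and is equal to $Y\cap\alpha$ for club many $\alpha$.
\end{lemma}

\begin{proof}
By Fact \ref{reading} and density, there are $q\in G$ and $f\in V$ such that $f(w_\beta)^{G\uhr\beta}=Y\cap\beta$ for all $\beta\in\acc(C)$ above $q_0$. Let
\[y=\{(r,\xi):\exists v\in A^q\ (\lh(v)>0,\ r\in R_v,\ \xi<\kappa(v),\ r\Vdash\xi\in f(v))\}.\]
Let $\alpha\in K$. Then $G\uhr\beta\subset V_\alpha$ for all $\beta\in\acc(C)\cap\alpha$. Also, a condition in $R_v$ determines $v$. So $\val_\alpha(y|\alpha)$ is the union of the sets $Y\cap\beta$ over the $\beta\in\acc(C)\cap\alpha$ that lie above $q_0$.
\end{proof}

\section{Guessing from the tree property}\label{tree}

We will guess a set together with a description of a club. For a pair $p=(B,x)$, write $p|\beta=(B|\beta,x|\beta)$.

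\begin{definition}
Let $\alpha\in K$. A pair $(B,x)\in V_{\alpha+1}\times V_{\alpha+1}$ is \emph{active at $\alpha$} if $B$ is $w_\alpha$-non-null. The well-order $\prec_\alpha$ compares active pairs first by the ordinal $o_{w_\alpha}(B)$, then by $B$ under $<_\alpha$, and then by $x$ under $<_\alpha$.
\end{definition}

The reason for comparing $o_{w_\alpha}(B)$ first is that a smaller pair then stays active wherever a larger one does.

\begin{lemma}\label{comparison}
Suppose $\alpha\in K$ and $p\prec_\alpha p'$. For all sufficiently large $\beta\in K\cap\alpha$, if $p'|\beta$ is active at $\beta$, then so is $p|\beta$, and $p|\beta\prec_\beta p'|\beta$.
\end{lemma}

\begin{proof}
Write $w=w_\alpha$, $p=(B,x)$ and $p'=(B',x')$, so that $o_w(B)\leq o_w(B')$. Let $A$ be the set of $v$ such that either $o_v(B'|v)=\infty$, or else $o_v(B|v)$ and $o_v(B'|v)$ stand in the same relation ($<$ or $=$) as $o_w(B)$ and $o_w(B')$.

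Let $e$ construct $w$, and let $i<\lh(w)$. We have $e(B)|\alpha=B$ and $e(B')|\alpha=B'$. If $i\leq o_w(B')$, then $o_{w\uhr i}(B')=\infty$. Otherwise $o_{w\uhr i}$ and $o_w$ agree on both $B$ and $B'$. In either case $w\uhr i\in e(A)$. Hence $A\in\bigcap w$.

Since $w$ is coherent, the $<_\alpha$-comparisons of $B$ with $B'$ and of $x$ with $x'$ are also preserved on a set in $\bigcap w$. Apply Fact \ref{basic}(2) to the intersection of these sets.
\end{proof}

\begin{proposition}\label{guess}
Let $W$ be as in Theorem \ref{outer}, and let $S\subset\kappa$ be stationary in $W$. There is a sequence $\la A_\alpha:\alpha\in S\ra\in W$ such that for every $X\subset\kappa$ in $V[G]$ and every club $D\in V[G]$, some $\alpha\in S\cap D$ has $A_\alpha=X\cap\alpha$. If $S\in V[G]$, then the sequence is in $V[G]$.
\end{proposition}

\begin{proof}
We may assume $S\subset K$. Define $t_\alpha$ by recursion on $\alpha\in S$. A \emph{candidate at $\alpha$} is a pair $p$, active at $\alpha$, such that
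\[\{\beta\in S\cap\alpha: t_\beta=p|\beta\}\text{ is bounded in }\alpha .\]
Let $t_\alpha$ be the $\prec_\alpha$-least candidate. If there is none, put $t_\alpha=\emptyset$, which is not a pair. When $S\in V[G]$, this recursion takes place in $V[G]$.

\begin{claim}\label{cofinal}
If $B,x\in V_{\kappa+1}$ and $B$ is $\U$-non-null, then $t_\alpha=(B,x)|\alpha$ for unboundedly many $\alpha\in S$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not, and let $E=E_B$. Work in $W$. Let $p\in W$ be a pair of subsets of $V_\kappa$, not necessarily in $V$. Call $p$ \emph{missed} if for some $\gamma<\kappa$:
\begin{enumerate}
\item[(a)] $p|\alpha$ belongs to $V$ and is active at $\alpha$, for all $\alpha\in E\setminus\gamma$;
\item[(b)] $t_\alpha\neq p|\alpha$ for all $\alpha\in S\setminus\gamma$.
\end{enumerate}
By assumption, $(B,x)$ is missed. We show that for every missed $p$ there is a missed $p^*$ with $p^*|\beta\prec_\beta p|\beta$ for all sufficiently large $\beta\in E$.

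Fix $\gamma$ witnessing that $p$ is missed, and let $\alpha\in S\cap E$ be above $\gamma$. By (a) and (b), $p|\alpha$ is a candidate at $\alpha$ different from $t_\alpha$. So $t_\alpha$ is a candidate and $t_\alpha\prec_\alpha p|\alpha$. By Lemma \ref{comparison} and (a), there is $\delta_\alpha\in[\gamma,\alpha)$ such that for all $\beta\in[\delta_\alpha,\alpha)$:
\begin{enumerate}
\item[(i)] if $\beta\in E$, then $t_\alpha|\beta$ is active at $\beta$ and $t_\alpha|\beta\prec_\beta p|\beta$;
\item[(ii)] if $\beta\in S$, then $t_\beta\neq t_\alpha|\beta$.
\end{enumerate}
By Fodor's lemma, $\delta_\alpha$ has a constant value $\delta$ on a stationary set $S'$. Consider the tree
\[T=\{(\xi,t_\alpha|\xi):\alpha\in S',\ \xi<\alpha\},\]
ordered by restriction. It has height $\kappa$, and its $\xi$-th level has size at most $|V_{\xi+1}\times V_{\xi+1}|<\kappa$. A cofinal branch of $T$ gives a pair $p^*$ such that, for each $\beta<\kappa$, we have $p^*|\beta=t_\alpha|\beta$ for some $\alpha\in S'$ above $\beta$. By (i) and (ii), $p^*$ is missed, and $p^*|\beta\prec_\beta p|\beta$ for all $\beta\in E\setminus\delta$.

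Repeating this step gives missed pairs $\la p_n:n<\omega\ra$. Since $\cf(\kappa)>\omega$, some $\beta\in E$ satisfies $p_{n+1}|\beta\prec_\beta p_n|\beta$ for all $n$. This is impossible, as $\prec_\beta$ is a well-order.
\end{proof}

If $t_\alpha=(B_\alpha,x_\alpha)$, let $A_\alpha=\val_\alpha(x_\alpha)$. Otherwise let $A_\alpha=\emptyset$. Given $X$ and $D$, take a code $x$ for $X$. Shrink $D$, in $V[G]$, so that $\val_\alpha(x|\alpha)=X\cap\alpha$ for all $\alpha\in D$. By Lemma \ref{clubs}, choose $B$ with $E_B\setminus D$ bounded. By Claim \ref{cofinal}, there is $\alpha\in S$ above this bound with $t_\alpha=(B,x)|\alpha$. As $t_\alpha$ is active at $\alpha$, we have $\alpha\in E_B$. So $\alpha\in D$ and $A_\alpha=X\cap\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
Since $\kappa$ is regular in $W$, it is regular in $V[G]$. Clause (1) is immediate from Proposition \ref{guess}.

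For (2), write $W=V[G][H]$, where the underlying set of the poset is a subset of $\kappa$. Let $\pi$ be the G\"odel pairing function. Given a stationary $S\in W$, take $\la A_\alpha:\alpha\in S\ra$ from Proposition \ref{guess} and put
\[A'_\alpha=\{\xi<\alpha:\exists h\in H\cap\alpha\ \ \pi(h,\xi)\in A_\alpha\}.\]
Let $X=\dot X^H\subset\kappa$, and let $Y=\{\pi(h,\xi):h\Vdash\xi\in\dot X\}\in V[G]$. For club many $\alpha$, the equality $A_\alpha=Y\cap\alpha$ implies $A'_\alpha=X\cap\alpha$. By the chain condition, every club in $W$ contains a club from $V[G]$. Hence $\la A'_\alpha:\alpha\in S\ra$ is a $\diamondsuit(S)$-sequence in $W$.
\end{proof}

Taking $W=V[G]$ proves Theorem \ref{main}(1).

\section{Bounded antichains and simultaneous guessing}\label{antichains}

We now isolate the obstruction to guessing. We work in $V[G]$ unless stated otherwise.

\begin{definition}
Let $\alpha\in K\cup\{\kappa\}$ and $S\subset K\cap\alpha$. A \emph{bounded antichain on $S$ below $\alpha$} is a sequence $\la x_\beta\in V_{\beta+1}:\beta\in S\ra$ such that
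\begin{enumerate}
\item $x_\beta\neq x_{\beta'}|\beta$ for all $\beta<\beta'$ in $S$, and
\item for some $y\in V_{\alpha+1}$, we have $x_\beta<_\beta y|\beta$ for all $\beta\in S$.
\end{enumerate}
When $\alpha=\kappa$ we omit ``below $\alpha$''.
\end{definition}

\begin{lemma}\label{dichotomy}
For every $\vec P$ there is a sequence $\la A_\alpha:\alpha<\kappa\ra$ such that for each $R\subset\kappa$, at least one of the following holds:
\begin{enumerate}
\item $\la A_\alpha:\alpha\in S(\vec P,R)\ra$ is a $\diamondsuit(S(\vec P,R))$-sequence;
\item there is a club $D^*\subset K$ such that $S(\vec P,R)\cap D^*$ carries a bounded antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
For sets of ordinals, let $Y_0\oplus Y_1\oplus Y_2=\{3\cdot\xi+k:k<3,\ \xi\in Y_k\}$. This operation commutes with restriction to limit ordinals.

We define $x_\alpha$ by recursion on $\alpha\in K$. Say that $z\in V_{\alpha+1}$ is \emph{eligible at $\alpha$} if
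\begin{itemize}
\item $\val_\alpha(z)=R'\oplus X'\oplus D'$, where $R'\in P_\alpha$ and $\sup D'=\alpha$, and
\item there is no $\beta\in K\cap\alpha$ with $x_\beta$ defined and equal to $z|\beta$.
\end{itemize}
If some $z$ is eligible, let $x_\alpha$ be the $<_\alpha$-least one, and let $A_\alpha$ be the corresponding $X'$. For all other $\alpha<\kappa$, leave $x_\alpha$ undefined and put $A_\alpha=\emptyset$.

Suppose that (1) fails for $R$. Then there are $X\subset\kappa$ and a club $D$ such that $A_\alpha\neq X\cap\alpha$ for all $\alpha\in S(\vec P,R)\cap D$. Let $y$ be a code for $Y=R\oplus X\oplus D$.

We check that $x_\alpha=y|\alpha$ holds for no $\alpha\in K$. If it did, then $\val_\alpha(y|\alpha)$ would be an initial segment of $Y\cap\alpha$ that is unbounded in $\alpha$, so it would equal $Y\cap\alpha$. We would then have $R\cap\alpha\in P_\alpha$, $\alpha\in D$ and $A_\alpha=X\cap\alpha$, contrary to the choice of $X$ and $D$.

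Let $D^*\subset K$ be a club of $\alpha$ such that $\val_\alpha(y|\alpha)=Y\cap\alpha$ and $\sup(D\cap\alpha)=\alpha$. For $\alpha\in S(\vec P,R)\cap D^*$, the previous paragraph shows that $y|\alpha$ is eligible and is not $x_\alpha$. So $x_\alpha$ is defined and $x_\alpha<_\alpha y|\alpha$. By the second requirement for eligibility, these $x_\alpha$ form a bounded antichain.
\end{proof}

Conversely, a bounded antichain prevents guessing. The proof is a counting argument, related to Woodin's proof that diamond fails when $\lh(\U)<2^\kappa$ (see \cite{BN}).

\begin{lemma}\label{counting}
Suppose that $\alpha\in K$, or that $\alpha=\kappa$ and $(2^\kappa)^M=(2^\kappa)^V$. Let $S\subset K\cap\alpha$ carry a bounded antichain below $\alpha$. Then for every $\la A_\beta\subset\beta:\beta\in S\ra$ there is $X\subset\alpha$ in $V$ such that $\{\beta\in S:A_\beta=X\cap\beta\}$ is bounded in $\alpha$.
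\end{lemma}

\begin{proof}
Let $w=w_\alpha$. In both cases $w$ is coherent and $<_\alpha$ has order type $(2^\alpha)^V$. The set $S$, the antichain and the given sequence can all be coded by subsets of $\alpha$, so they belong to $V[G\uhr\alpha]$. If the lemma fails, then there are $y\in V_{\alpha+1}$ and $q=q_0\fr(w,A)\in R_w$ such that $q$ forces:
\begin{itemize}
\item $\dot S$ consists of limit points of the generic club;
\item $\la\dot x_\beta:\beta\in\dot S\ra$ is an antichain bounded by $y$;
\item $\la\dot A_\beta:\beta\in\dot S\ra$ guesses every ground model subset of $\alpha$ unboundedly often.
\end{itemize}

From now on we work in $V$. For inaccessible $\beta$, the truth value of ``$\beta\in\dot S$'' and the sets $\dot A_\beta$, $\dot x_\beta$ can be coded together by one subset of $\beta$. So by Fact \ref{reading} we may assume that, for each $v\in A$ of positive length, these objects at $\beta=\kappa(v)$ are given below $q\fr v$ by $R_v$-names. We may also assume that $q_0\in V_{\kappa(v)}$ and $A|v\in\bigcap v$ for all such $v$.

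For such a $v$ and for $r\leq q_0\fr(v,A|v)$ in $R_v$, let $r^+=r\fr(w,A)$. Say that $r$ \emph{secures} $(a,z)$ if
\[r^+\Vdash\kappa(v)\in\dot S\ \wedge\ \dot A_{\kappa(v)}=\check a\ \wedge\ \dot x_{\kappa(v)}=\check z .\]
By factorization and the choice of $q$, if any extension of $q\fr v$ forces this statement, then its $R_v$-part secures $(a,z)$.

Fix $X\subset\alpha$. Let $Y_X$ be the set of $v\in A$ of positive length for which some $r\in R_v$ secures $(X\cap\kappa(v),z)$ for some $z$. This set is $w$-non-null, since otherwise $q_0\fr(w,A\setminus Y_X)$ would force that $X$ is not guessed above $q_0$. Fix $\tau_X$ with $Y_X\in w(\tau_X)$, and note that $\tau_X>0$. For each $v\in Y_X$, choose witnesses $s_v\fr(v,B_v)$ and $z_v$. Here $s_v\in V_{\kappa(v)}$.

Apply the embedding that constructs $w$ to the functions $v\mapsto s_v,B_v,z_v$, and evaluate at $w\uhr\tau_X$. We obtain $s_X\in V_\alpha$, $B_X\in\bigcap w\uhr\tau_X$ and $z_X\in V_{\alpha+1}$ such that
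\[Y^*_X=\{v\in Y_X: s_X\fr(v,B_X|v)\text{ secures }(X\cap\kappa(v),z_X|v)\}\in w(\tau_X).\]
For $v\in Y_X^*$ we have $z_X|v<_{\kappa(v)}y|v$. As $w$ is coherent, it follows that $z_X<_\alpha y$.

There are therefore fewer than $2^\alpha$ possibilities for the pair $(s_X,z_X)$. Choose $X\neq X'$ with the same pair $(s,z)$ and with $\tau_X\leq\tau_{X'}$.

\emph{Case 1: $\tau_X=\tau_{X'}$.} Pick $v\in Y^*_X\cap Y^*_{X'}$ with $X\cap\kappa(v)\neq X'\cap\kappa(v)$. The conditions $(s\fr(v,B_X|v))^+$ and $(s\fr(v,B_{X'}|v))^+$ are compatible. But they force different values for $\dot A_{\kappa(v)}$, a contradiction.

\emph{Case 2: $\tau_X<\tau_{X'}$.} Now $B_{X'}$ belongs both to $w(\tau_X)$ and to $\bigcap w\uhr\tau_X$. So we can pick $v\in Y^*_X\cap B_{X'}$ with $B_{X'}|v\in\bigcap v$. Then pick $v'\in Y^*_{X'}$ with $v\in V_{\kappa(v')}$. Let
\[r=s\fr(v,B_X|v),\qquad r'=s\fr(v',B_{X'}|v').\]
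We can add $v'$ to $r^+$, because $v'\in A$. We can add $v$ to $(r')^+$, by the choice of $v$. The two resulting conditions mention the same measure sequences, so they have a common extension. It forces that $\kappa(v),\kappa(v')\in\dot S$ and that
\[\dot x_{\kappa(v)}=z|v=\dot x_{\kappa(v')}\cap V_{\kappa(v)}.\]
This contradicts the definition of an antichain.
\end{proof}

The two lemmas give the promised characterization, which needs no compactness.

\begin{theorem}\label{criterion}
Suppose that $\kappa$ is regular in $V[G]$ and $(2^\kappa)^M=(2^\kappa)^V$. Then for $S\subset\kappa$ in $V[G]$, $\diamondsuit(S)$ fails iff there is a club $D\subset K$ such that $S\cap D$ carries a bounded antichain.
\end{theorem}

\begin{proof}
If $\diamondsuit(S)$ fails, apply Lemma \ref{dichotomy} with $P_\alpha=\mathcal P(\alpha)$ for $\alpha\in S$ and $P_\alpha=\emptyset$ otherwise. Conversely, a $\diamondsuit(S)$-sequence guesses every set unboundedly often on $S\cap D$. So Lemma \ref{counting}, with $\alpha=\kappa$, rules out a bounded antichain on $S\cap D$.
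\end{proof}

The main theorem requires no assumption on $(2^\kappa)^M$, because weak compactness lets us do the counting below $\kappa$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{dichotomy}, it suffices to show that no stationary $S\subset K$ carries a bounded antichain. Suppose that $\la x_\beta:\beta\in S\ra$ is one, with bound $y$. By Theorem \ref{main}(1), there is a $\diamondsuit(S)$-sequence $\la A_\beta:\beta\in S\ra$. The statement
\[\text{for every }X\subset\kappa,\ \{\beta\in S:A_\beta=X\cap\beta\}\text{ is unbounded in }\kappa\]
is $\Pi^1_1$. Since $\kappa$ is weakly compact and $K$ is a club, the statement reflects to some $\alpha\in K$. But $\la x_\beta:\beta\in S\cap\alpha\ra$ is a bounded antichain below $\alpha$, with bound $y|\alpha$. This contradicts Lemma \ref{counting}.
\end{proof}

In the next corollary and its proof, the cumulative hierarchy is that of $V[G]$. A set $S\subset\kappa$ is \emph{$\Pi^m_n$-indescribable} if every $\Pi^m_n$ sentence true in a structure $(V_\kappa,\in,Q)$ holds in $(V_\alpha,\in,Q\cap V_\alpha)$ for some $\alpha\in S$. A \emph{$\kappa$-model} is a transitive model of $\mathrm{ZFC}^-$ of size $\kappa$ that contains $\kappa$ and is closed under ${<}\kappa$-sequences.

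\begin{corollary}\label{laver}
Suppose $\kappa$ is weakly compact in $V[G]$. The following hold there.
\begin{enumerate}
\item For each $S\subset\kappa$ there is a sequence $\la A_\alpha:\alpha\in S\ra$ with the following property. Whenever $m,n\geq1$ and $S$ is $\Pi^m_n$-indescribable, so is $\{\alpha\in S:A_\alpha=X\cap\alpha\}$, for every $X\subset\kappa$.
\item The weakly compact Laver diamond holds. That is, there is $\ell:\kappa\to V_\kappa$ such that for every $a\in H(\kappa^+)$ and every $\kappa$-model $N$ with $a,\ell\in N$, there are a transitive $N'$ and an elementary $i:N\to N'$ with critical point $\kappa$ and $i(\ell)(\kappa)=a$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Fix a bijection $h:\kappa\to V_\kappa$ and a list $\la\varphi_k:k<\omega\ra$ of all sentences of finite order. Let $D$ be the club of limit $\alpha$ with $h''\alpha=V_\alpha$. For $\alpha\in S\cap D$, put
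\[P_\alpha=\{\{k\}\oplus Z\oplus\emptyset: k<\omega,\ Z\subset\alpha,\ (V_\alpha,\in,h''Z)\models\varphi_k\},\]
and put $P_\alpha=\emptyset$ otherwise. Take the sequence given by Theorem \ref{main}(2).

Suppose that $S$ is $\Pi^m_n$-indescribable, and that $\varphi_k$ is a $\Pi^m_n$ sentence true in $(V_\kappa,\in,Q)$. Let $R=\{k\}\oplus h^{-1}[Q]\oplus\emptyset$. Then $S(\vec P,R)$ is the set of $\alpha\in S\cap D$ to which $\varphi_k$ reflects. This set is stationary, so every $X$ is guessed at one of its points.

(2) Apply (1) with $S=\kappa$. Use G\"odel pairing and the transitive collapse to code elements of $H(\alpha^+)$ by subsets of $\alpha$. Let $\ell(\alpha)$ be the set coded by $A_\alpha$, or $\emptyset$ if there is none. Given $a$ and $N$, let $X\subset\kappa$ code $a$. By (1), the set $E=\{\alpha:A_\alpha=X\cap\alpha\}$ is $\Pi^1_1$-indescribable.

Let $N^*$ be a $\kappa$-model containing $N$, $X$ and $\la A_\alpha:\alpha<\kappa\ra$. By the standard embedding characterization of $\Pi^1_1$-indescribable sets, there is an elementary embedding $i$ of $N^*$ into a transitive set, with critical point $\kappa$ and $\kappa\in i(E)$. The $\kappa$-th entry of $i(\la A_\alpha:\alpha<\kappa\ra)$ is then $i(X)\cap\kappa=X$. Hence $i(\ell)(\kappa)=a$, and $i\uhr N:N\to i(N)$ is as required.
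\end{proof}

\section{Examples and questions}\label{examples}

By a theorem of Mitchell \cite{Mitchell}, a measure sequence with a repeat point keeps $\kappa$ measurable. Both examples start from such a sequence. The first shows that a weakly compact cardinal in a Radin extension need not be subtle, so the guessing in Theorem \ref{main} does not come from the theorem of Jensen and Kunen.

\begin{example}
Suppose $\kappa$ is measurable in $V[G]$. Let $\alpha$ be the least element of $\acc(C)$ that is weakly compact in $V[G]$. By Fact \ref{basic}(1), $\alpha$ is weakly compact in the Radin extension $V[G\uhr\alpha]$. A subtle cardinal has stationarily many weakly compact cardinals below it \cite{Baumgartner}, whereas $\acc(C)\cap\alpha$ is a club in $\alpha$ containing none. So $\alpha$ is not subtle.
\end{example}

The second shows that Theorem \ref{main}(1) is not a consequence of \cite[Proposition 4.8]{BZ21}, which is stated for sequences without repeat points.

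\begin{example}\label{singular}
Suppose $\kappa$ is strong and $\lambda=2^\kappa$ is singular, as in the ground model of \cite[Section 3.2]{BZ22}. An embedding $j:V\to M$ with $V_{\kappa+2}\subset M$ constructs a measure sequence $\bar U^*$ of length $\lambda^+$. The filters $\bigcap\bar U^*\uhr\gamma$ are decreasing subsets of a set of size $\lambda$, so $\bar U^*$ has a first repeat point $\rho<\lambda^+$. Let $\U=\bar U^*\uhr\rho$. Then $\U\in M$, $\U$ has no repeat point, and $\kappa$ is measurable after forcing with $R_{\U}$. Since $\lambda$ is singular, $M\models\cf(\lh(\U))<2^\kappa$. Nevertheless, by Theorem \ref{main}, diamond holds on every stationary subset of $\kappa$ in the extension.

In particular, the converse to \cite[Proposition 4.8]{BZ21} asserted in \cite[Remark 4.9]{BZ21} does not hold as stated. The argument there replaces $M$ by a limit ultrapower, which may compute the cofinality of the length differently.
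\end{example}

We end with two questions that our arguments leave open.

\begin{question}
Does Theorem \ref{main} hold for supercompact Radin forcing, or for extender-based Radin forcing?
\end{question}

\begin{question}
Is the assumption $(2^\kappa)^M=(2^\kappa)^V$ needed in Theorem \ref{criterion}?
\end{question}

\end{document}
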